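# Convexity for the degenerate special Lagrangian equation from 1×1 and 2×2 minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pidaparthy and Rubinstein proved that subsolutions of the degenerate special Lagrangian equation are jointly convex in the top branch. They also proved that, in the top two branches, subsolutions are convex in time and subharmonic on planes not containing the time direction. We give a short proof from the definitions. In these branches a certain determinant lies in a fixed sector of the upper half-plane, and ellipticity forces the principal minors into the same sector. The minors of sizes one and two give the theorem, together with a sharp space-time semiconvexity bound.

## 1. The theorem

Write points of $\mathbb R\times\mathbb R^n$ as $(t,x)$. Let $e_0,\dots,e_n$ be the standard basis, with $e_0$ the time direction, and put $P=\operatorname{diag}(0,1,\dots,1)$. Following Rubinstein and Solomon [RS], the *lifted space-time Lagrangian angle* of a real symmetric $(n+1)\times(n+1)$ matrix $A$ is

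$$
\Theta(A)=\begin{cases}\sum_j\arg\lambda_j(P+iA)&\text{if }Ae_0\ne0,\\[2pt] \frac\pi2+\operatorname{tr}\arctan B&\text{if }A=\operatorname{diag}(0,B).\end{cases}
$$

Here the $\lambda_j$ are the eigenvalues, with multiplicity, and $\arg$ is the principal argument.

Let $\Omega\subset\mathbb R\times\mathbb R^n$ be open, and let $u:\Omega\to\mathbb R$ be upper semicontinuous. A *test Hessian* of $u$ is a matrix $D^2\varphi(p)$, where $\varphi$ is $C^2$ near $p$ and $u-\varphi$ has a local maximum at $p$. We call $u$ a (viscosity) *subsolution of phase $c$* if $\Theta(A)\ge c$ for every test Hessian $A$. Convexity always means convexity on segments contained in the domain.

**Theorem.** *Let $\frac{n-1}2\pi\le c<\frac{n+1}2\pi$, and let $u$ be a subsolution of phase $c$ on $\Omega$.*

1. *For each $x$, the function $t\mapsto u(t,x)$ is convex.*
2. *Let $H$ be an affine 2-plane containing no line $\mathbb R\times\{x_0\}$. Then $u|_{\Omega\cap H}$ is subharmonic for the flat metric $|dx|^2$ on $H$.*
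3. *If $c\ge\frac n2\pi$, then $u$ is jointly convex in $(t,x)$.*
4. *If $c>\frac{n-1}2\pi$, then $u-\frac\kappa2|x|^2$ is jointly convex, where $\kappa=\tan(c-\frac n2\pi)$.*

### Previous work

In the top branch $c\ge\frac n2\pi$, convexity in $x$ is due to Rubinstein and Solomon [RS], and convexity in $t$ to Darvas and Rubinstein [DR]. Parts 1–3, for $\Omega=(0,1)\times D$ with $D$ a bounded domain, are the main theorem of Pidaparthy and Rubinstein [PR, Theorem 2.1].

Their statement of part 2 does not name a metric. Their proof pulls $u$ back by a map $x\mapsto(t_0+V\cdot x,x)$, and so gives the metric $|dx|^2$. For the metric $dt^2+|dx|^2$, the assertion follows from part 3 in the top branch and is false throughout the second branch (Section 3).

The proof in [PR] uses two standard facts: the equation is degenerate elliptic, and viscosity inequalities restrict to affine subspaces [HL2]. It also uses:

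- a Schur-complement formula for the lifted angle, and the continuity of $\Theta$ off its singular set, both from [RS];
- invariance of $\Theta$ under space-time shears, which shows that slanted slices are special Lagrangian subsolutions;
- the eigenvalue inequalities for the top two special Lagrangian branches;
- a separate diagonalization and weighted-average estimate for convexity in time.

A second proof of part 3, due to Darvas and included in [PR], uses the minimum principle of [DR] and Legendre duality. I know of no other proofs.

### What is new

The four listed ingredients are replaced by one step, Lemma 2, which takes the leading coefficient of a determinant. The two standard facts are reproved in a few lines each (Lemmas 1 and 3), so no result about either special Lagrangian equation is quoted.

Part 4 comes from the same argument and is not in [PR]. Its constant is sharp. It shows that subsolutions are locally Lipschitz, and twice differentiable almost everywhere in space-time, whenever $c>\frac{n-1}2\pi$.

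The ideas have antecedents. Sending Hessian eigenvalues to $+\infty$ is a familiar device for Hessian equations [T]. Lemma 2 is related to the positivity conditions on subspaces for the nondegenerate deformed Hermitian–Yang–Mills equation [CJY, Lemma 8.2], and to the interlacing of matrix phases under compression [FJ; QWMC, Lemma 4.3]. The nondegenerate analogue of part 4 is well known. None of these results is used below.

## 2. Proof

### The angle measured from its maximum

Let $Z=A+iG$, where $A$ and $G$ are real symmetric $N\times N$ matrices and $G\ge0$. An eigenvalue of $Z$ with unit eigenvector $v$ equals $v^*Av+i\,v^*Gv$, so it lies in the closed upper half-plane. Define

$$
\alpha(Z)=\sum_j\arg\lambda_j(Z),\qquad\text{where }\arg\in[0,\pi]\text{ and }\arg0:=0 .
$$

Then

$$
\alpha(A+iP)=\tfrac{n+1}2\pi-\Theta(A).\tag{1}
$$

For $A=\operatorname{diag}(0,B)$ this is the identity $\arg(\mu+i)=\frac\pi2-\arctan\mu$. For any other $A$, the matrix $A+iP$ is invertible, since a null vector $v$ would satisfy $Pv=0$ and then $Av=0$. Its eigenvalues are the numbers $i\bar\lambda$, for $\lambda$ an eigenvalue of $P+iA$, and (1) follows.

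Put $\delta=\frac{n+1}2\pi-c\in(0,\pi]$. The condition $\Theta(A)\ge c$ now reads $\alpha(A+iP)\le\delta$. Define the closed sector

$$
K_\delta=\{re^{i\phi}: r\ge0,\ 0\le\phi\le\delta\}.
$$

### Two matrix lemmas

The first lemma is degenerate ellipticity, due to [HL1] for $G=I$ and to [RS] for $G=P$.

**Lemma 1.** *If $Q$ is real symmetric and $Q\ge0$, then $\alpha(Z+Q)\le\alpha(Z)$.*

*Proof.* It suffices to treat $Q=qq^T$ with $q\in\mathbb R^N$. Fix $\varepsilon>0$ and put $Z_s=Z+sQ+(\varepsilon+i\varepsilon^2)I$. The eigenvalues of $Z_s$ lie in the open upper half-plane, so $s\mapsto\alpha(Z_s)$ is a continuous argument of the nonvanishing polynomial $\det Z_s$. With $y=Z_s^{-1}q$,

$$
\frac{d}{ds}\alpha(Z_s)=\operatorname{Im}\operatorname{tr}(Z_s^{-1}Q)=\operatorname{Im}(y^*Z_s^*y)=-y^*(G+\varepsilon^2I)y\le0 .
$$

Thus $\alpha(Z_1)\le\alpha(Z_0)$. Now let $\varepsilon\to0$, noting that $\arg(z+\varepsilon+i\varepsilon^2)\to\arg z$ for every $z$ in the closed upper half-plane, including $z=0$. ∎

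**Lemma 2.** *If $\alpha(Z)\le\delta$, then $\det(L^TZL)\in K_\delta$ for every real $N\times k$ matrix $L$ of rank $k$.*

*Proof.* The determinant is the product of the eigenvalues, so Lemma 1 gives $\det(Z+Q)\in K_\delta$ for every real $Q\ge0$. Complete $L$ to an invertible real matrix $T=(L\ \ L')$, and choose $Q\ge0$ with $T^TQT=\operatorname{diag}(0_k,I_{N-k})$. Then

$$
\det(L^TZL)=\lim_{s\to+\infty}\frac{\det\big(T^T(Z+sQ)T\big)}{s^{N-k}}=\lim_{s\to+\infty}\frac{(\det T)^2}{s^{N-k}}\det(Z+sQ).
$$

This lies in $K_\delta$, because $K_\delta$ is a closed cone. ∎

### Passing from test Hessians to functions

The next lemma is an elementary case of the Harvey–Lawson restriction theorem [HL2], with the usual penalization proof.

**Lemma 3.** *Let $u$ be upper semicontinuous on $\Omega$, and let $v_1,\dots,v_k$ be linearly independent. Suppose $\sum_jv_j^TAv_j\ge0$ for every test Hessian $A$ of $u$. Then for every $p$, the function $y\mapsto u(p+\sum_jy_jv_j)$ is subharmonic where defined. For $k=1$, this means that it is convex.*

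*Proof.* Extend $y$ to affine coordinates $(y,z)$ in which the slice is $\{z=0\}$. If the conclusion fails, there are a closed ball $B$ in the slice and a function $h(y)$, harmonic near $B$, such that $u(\cdot,0)-h$ has a larger maximum on $B$ than on $\partial B$. For small $\eta>0$, the function $g=u-h+\eta|y|^2$ still satisfies

$$
m:=\max_Bg(\cdot,0)>\max_{\partial B}g(\cdot,0).
$$

Take a cylinder $C=B\times\{|z|\le r\}\subset\Omega$. The compact set $\partial C\cap\{g\ge m\}$ misses $\{z=0\}$, and $g$ is bounded above on $C$. Hence, for large $R$, the function $g-R|z|^2$ is less than $m$ on $\partial C$, and so it has an interior maximum. At that point, $\varphi=h-\eta|y|^2+R|z|^2$ gives a test Hessian with $\sum_jv_j^TAv_j=\Delta_y\varphi=-2k\eta<0$, a contradiction. ∎

### Proof of the Theorem

Let $A$ be any test Hessian of $u$. By (1), Lemma 2 applies to $Z=A+iP$.

*Minors of size two.* Take $L=(v\ \ w)$, with $v,w$ linearly independent and $Pv\perp Pw$. Since $K_\delta$ lies in the closed upper half-plane,

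$$
0\le\operatorname{Im}\det\begin{pmatrix}v^TAv+i|Pv|^2&v^TAw\\ v^TAw&w^TAw+i|Pw|^2\end{pmatrix}=|Pw|^2\,v^TAv+|Pv|^2\,w^TAw .
$$

The choice $v=e_0$, $w=e_1$ gives $e_0^TAe_0\ge0$, and Lemma 3 gives part 1.

In part 2, $e_0$ is not parallel to $H$. So the direction of $H$ has a basis $v,w$ with $Pv,Pw$ orthonormal, that is, an orthonormal basis for $|dx|^2$. The inequality becomes $v^TAv+w^TAw\ge0$, and Lemma 3 gives part 2.

*Minors of size one.* For every $v\ne0$ we have $v^TAv+i|Pv|^2\in K_\delta$. When $\delta<\pi$, this says

$$
v^TAv\ge\cot\delta\,|Pv|^2=\kappa|Pv|^2 .
$$

The test Hessians of $u-\frac\kappa2|x|^2$ are the matrices $A-\kappa P$, so they are all positive semidefinite. By Lemma 3 this function is convex along every segment, which is part 4. Part 3 follows, because $\kappa\ge0$ when $c\ge\frac n2\pi$. ∎

## 3. Sharpness, and the metric in part 2

Consider $u=\frac\mu2x_1^2+\frac R2(x_2^2+\dots+x_n^2)$. Its angle is

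$$
\Theta(D^2u)=\tfrac\pi2+\arctan\mu+(n-1)\arctan R .
$$

If $\arctan\mu>c-\frac n2\pi$, this exceeds $c$ for large $R$, and $u$ is then a subsolution by Lemma 1. So $\kappa$ cannot be increased in part 4. At $c=\frac{n-1}2\pi$ every real $\mu$ is allowed, so no constant works there.

If $n\ge2$ and $c<\frac n2\pi$, we may take $\mu<0$. On the plane spanned by $e_1$ and $me_0+e_2$, the Laplacian of $u$ for the metric $dt^2+|dx|^2$ is $\mu+R/(1+m^2)$. This is negative for large $m$. Thus part 2 fails for that metric at every phase in the second branch.

## 4. Complement: the minors determine the subequation

This section is not needed for the Theorem. It shows that Lemma 2 loses no information, and it recovers the product structure found in [PR]. Write $a_{00}=e_0^TAe_0$.

**Proposition.** *For $\frac{n-1}2\pi\le c<\frac{n+1}2\pi$, the following are equivalent.*

- (a) $\Theta(A)\ge c$.
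- (b) *Every principal minor of $A+iP$ lies in $K_\delta$.*
- (c) *$a_{00}\ge0$, and $\operatorname{tr}\arctan(L^TAL)\ge c-\frac\pi2$ for every map $L:x\mapsto(V\cdot x,x)$ with $V\in\mathbb R^n$.*

The equivalence of (a) and (c) is [PR, Proposition 2.2]. Condition (b) is an analogue of Sylvester's criterion.

*Proof.* We first prove a converse to Lemma 2, for $Z$ as in Section 2.

(∗) *If $Z$ has no negative real eigenvalue and all its principal minors lie in $K_\delta$, then $\alpha(Z)\le\delta$.*

For $s>0$, the nonzero number $\det(Z+sI)$ is a positive combination of $1$ and the principal minors, so it lies in the convex cone $K_\delta$. Hence $\alpha(Z+sI)\notin(\delta,2\pi)$. But $s\mapsto\alpha(Z+sI)$ is continuous on $[0,\infty)$ and tends to $0$ at infinity. It therefore never exceeds $\delta$, which proves (∗).

(a)⇔(b). Lemma 2 gives (a)⇒(b). Under (b) we have $a_{00}\ge0$, since $a_{00}$ is the imaginary part of the leading $2\times2$ minor. A real eigenvalue of $A+iP$ has eigenvector $e_0$, so it equals $a_{00}$. Thus (∗) gives (a).

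(a)⇒(c). We have just seen that $a_{00}\ge0$. The matrix $L^T(A+iP)L=L^TAL+iI$ has no real eigenvalue, and its principal minors lie in $K_\delta$ by Lemma 2. By (∗), $\alpha(L^TAL+iI)\le\delta$. This is the inequality in (c).

(c)⇒(b). Condition (b) is closed, and by Lemma 1 condition (c) persists when $a_{00}$ is increased. So we may assume $a_{00}>0$. For a real subspace $W$, let $d(W)$ be the determinant of the form $A+iP$ in a real basis of $W$, with $d(0)=1$. It is defined up to a positive factor.

If $e_0\notin W$, then $W$ lies in the image of some $L$, and Lemma 2 applied to $L^TAL+iI$ gives $d(W)\in K_\delta$. If $e_0\in W$, then $W=\mathbb Re_0\oplus W'$ with $W'=\{w\in W:e_0^TAw=0\}$. This splitting is orthogonal for $A+iP$, so $d(W)=a_{00}\,d(W')\in K_\delta$. Taking coordinate subspaces gives (b). ∎
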